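\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2^+(\RR)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gammaquer}{\overline{\Gamma}}

\begin{document}

\title[Congruence closures of Veech groups]{The congruence closure of
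Veech groups of origamis in a fixed stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest congruence group containing the Veech group of an
origami whose absolute periods generate $\ZZ^2$. In the odd spin components
of all strata we determine it for every origami outside finitely many proper
affine invariant submanifolds. It has index $1$ in $\SL(\ZZ)$ if the origami is
given by even permutations, and index $3$ otherwise. Every stratum of genus at
least $3$ has a component in which the same holds for almost all such origamis,
and about a quarter of them have totally non-congruence Veech groups. Finally,
in every component of every stratum, the deficiency of such an origami with $n$
squares is at least $n^{1-\eta}$ outside finitely many proper affine invariant
submanifolds.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite index subgroup of $\SL(\ZZ)$ and let $\Gamma^c$ be its
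{\em congruence closure}, the smallest congruence group containing it.
Weitze-Schmith\"usen \cite{WS} introduced the {\em level index} $e$ and the
{\em deficiency} $f$ of $\Gamma$. By \cite[Theorem 1]{WS} they are given by
\[ e=[\SL(\ZZ):\Gamma^c] \quad\mbox{and}\quad f=[\Gamma^c:\Gamma]. \]
Thus $f=1$ characterises congruence groups. If $e=1$, then $\Gamma$ surjects
onto every $\SL(\ZZ/m\ZZ)$ and is called a {\em totally non-congruence group}.

For Veech groups of origamis the stratum $\cH(2)$ is well understood. Hubert and
Leli\`evre \cite{HL} proved that they are non-congruence groups as soon as there
are more than three squares, and \cite[Theorem 3]{WS} shows that the level index
is always $1$ or $3$. Both proofs use the classification of the
$\SL(\ZZ)$-orbits, which is not available for strata of higher genus. There,
infinite families with totally non-congruence Veech groups were constructed in
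\cite[Theorem 4]{WS} for $\cH(2g-2)$, and by Schlage-Puchta and
Weitze-Schmith\"usen \cite{SW} for every stratum. These families are explicit
and very sparse. In this article we treat arbitrary origamis, without classifying
their orbits.\\

We call an origami {\em full} if its absolute periods generate $\ZZ^2$. In
$\cH(2g-2)$ these are the primitive origamis of \cite{WS}. With several zeros
such a hypothesis is needed, because the Veech group preserves the lattice of
absolute periods. There is one more obstruction to $e=1$. If the origami $O$ is
given by the permutations $(\sigma_a,\sigma_b)$, then its Veech group $\Gamma(O)$
preserves the character
\[ \eps\colon\ZZ^2\to\{\pm1\},\qquad
   (i,j)\mapsto \mathrm{sgn}(\sigma_a)^i\,\mathrm{sgn}(\sigma_b)^j. \]
The stabiliser $\Gamma_\eps$ of $\eps$ is $\SL(\ZZ)$ if both permutations are
even. Otherwise it is a congruence group of level $2$ and index $3$. The group
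$\langle\sigma_a,\sigma_b\rangle$ was studied as an orbit invariant by Zmiaikou
\cite{Zm}.

By an {\em exceptional set} in a connected component $\cH$ of a stratum we mean
a finite union of proper affine invariant submanifolds. It is closed and has
measure zero. Our main result extends \cite[Theorem 3]{WS} to every genus.

\begin{theorem}[Proof in Section~\ref{sec-index}]\label{thm-all}
Let $g\ge3$. Let $\cH$ be the component $\cH^{\rm odd}(2k_1,\dots,2k_s)$ of a
stratum of genus $g$, or the component $\cH^{\rm nonhyp}(g-1,g-1)$ with $g$ even.
Then there is an exceptional set $E\subset\cH$ such that
$\Gamma(O)^c=\Gamma_\eps$ for every full origami $O\in\cH\setminus E$. That is:
\begin{itemize}
\item[i)] If $\sigma_a$ and $\sigma_b$ are even, then $\Gamma(O)$ is a totally
non-congruence group.
\item[ii)] Otherwise the level index of $\Gamma(O)$ is $3$.
\end{itemize}
\end{theorem}

The only proper affine invariant submanifolds of $\cH^{\rm odd}(4)$ are the Prym
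locus and closed orbits \cite{ANW}. A closed orbit contains only finitely many
full origamis, so we obtain the following.

\begin{cor}
With finitely many exceptions, the primitive origamis in $\cH^{\rm odd}(4)$
outside the Prym locus have level index $1$ or $3$.
\end{cor}

The next theorem applies to a component of every stratum of genus at least $3$.
It replaces the infinite families of \cite{SW} by an exact positive proportion.

\begin{theorem}[Proof in Section~\ref{sec-index}]\label{thm-most}
Let $\cH$ be a non-hyperelliptic component of genus $g\geq 3$. If $\cH$ has even
spin parity, assume that $g$ is odd.
\begin{itemize}
\item[i)] For every $m\geq 1$ there is an exceptional set outside of which, for
all full origamis $O$, the groups $\Gamma(O)$ and $\Gamma_\eps$ have the same
image in $\SL(\ZZ/m\ZZ)$.
\item[ii)] Among the full origamis in $\cH$ with at most $N$ squares, the
proportion with $\Gamma(O)^c=\Gamma_\eps$ tends to $1$ as $N\to\infty$. The
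proportion with totally non-congruence Veech group tends to $\frac14$ if there
is a zero of odd order, and otherwise to
\[ \frac14-\frac{3}{2\,(1+\tau2^g)(4^g-2)}, \]
where $\tau=1$ for even and $\tau=-1$ for odd spin parity.
\end{itemize}
\end{theorem}

Our last result has no restriction on the component. It shows that full origamis
with congruence Veech groups are confined to an exceptional set.

\begin{theorem}[Proof in Section~\ref{sec-deficiency}]\label{thm-def}
Let $\cH$ be any component of a stratum of genus $g\ge2$ and let $\eta>0$. There
is an exceptional set outside of which the Veech group of every full origami
with $n$ squares has deficiency at least $n^{1-\eta}$.
\end{theorem}

By \cite{Ap}, a proper affine invariant submanifold of $\cH^{\rm hyp}(2g-2)$ is
a closed orbit or consists of covers of surfaces of smaller genus $g'\ge 2$.
This gives an analogue of the theorem of Hubert and Leli\`evre.

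\begin{cor}
Among the primitive origamis in $\cH^{\rm hyp}(2g-2)$ that cover no translation
surface of genus $2\le g'<g$, only finitely many have a congruence Veech group.
\end{cor}

As in \cite{WS} and \cite{SW}, we look for parabolic elements whose widths are
prime to a given prime. The theorem of Eskin, Mirzakhani and Mohammadi shows
that large orbits meet a given open set, but an open condition normally says
nothing about the arithmetic of a cylinder decomposition. We get around this
with configurations of homologous saddle connections, in the sense of Eskin,
Masur and Zorich \cite{EMZ}, that cut the surface into tori and cylinders. They
persist on open sets, and all cylinders parallel to them can be read off from
the periods. In the situation of Theorem~\ref{thm-all} the widths divide fixed
polynomials in the periods, and Hilbert's basis theorem handles all odd primes
at once.

We expect Theorem~\ref{thm-all} to hold in every non-hyperelliptic component,
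but we do not prove this. Remark~\ref{rem-gap} explains what is missing. Our
exceptional sets are not effective.

\section{Preliminaries}\label{sec-prel}

\subsection{Parabolic elements and the congruence closure}
Let $O$ be a full origami with $n$ squares. Let $\Gammaquer$ be the closure of
$\Gamma=\Gamma(O)$ in $\SL(\widehat\ZZ)=\prod_p\SL(\ZZ_p)$. The closure of
$\Gamma_\eps$ is a product over the primes. We say that $O$ is {\em saturated
at $p$} if $\Gammaquer$ contains its factor at $p$. Thus $\Gamma^c=\Gamma_\eps$
if and only if $O$ is saturated at every prime.

A {\em direction} is a primitive vector $u\in\ZZ^2$. The cylinders in direction
$u$ have integer widths $w_j$ and heights $h_j$, which we measure after making
$u$ horizontal by an element of $\SL(\ZZ)$. The monodromy along $u$ has $h_j$
cycles of length $w_j$ for each $j$, so
\begin{equation}\label{eq-sign}
\eps(u)=\prod_j(-1)^{h_j(w_j-1)}=(-1)^{n+\sum_j h_j}.
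\end{equation}
Put $T_u(\xi)=\xi+\det(u,\xi)u$. If all $kh_j/w_j$ are integers, then
$T_u^k\in\Gamma$. We call $u$ {\em $p$-good} if all $h_j/w_j$ lie in $\ZZ_p$, and
{\em nearly $2$-good} if they lie in $\frac12\ZZ_2$. Part i) of the following
lemma is the criterion of \cite[Theorem 1]{SW}, stated for a single prime.

\begin{lemma}\label{lem-crit}
Let $u$ and $u'$ be directions that are linearly independent modulo $p$.
\begin{itemize}
\item[i)] If both are $p$-good, then $\Gammaquer\supseteq\SL(\ZZ_p)$.
\item[ii)] If $p=2$, $u$ is $2$-good and $u'$ is nearly $2$-good, then
$\Gammaquer$ contains the stabiliser of $u$ modulo $2$ in $\SL(\ZZ_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $T_u^k\in\Gamma$, then $\Gammaquer$ contains $T_u^t$ for all
$t\in k\widehat\ZZ$, in particular for $t$ in the factor $k\ZZ_p$. Work in the
basis $u,u'$ of $\ZZ_p^2$. In case i) we get all upper and lower unipotent
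matrices, and these generate $\SL(\ZZ_p)$. In case ii) we get
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which generate
$\Gamma_0(2)$.
\end{proof}

\subsection{Periods and monodromy}
Let $(X,\omega)\in\cH$ have the set of zeros $\Sigma$, and put
\[ V=H^1(X,\Sigma;\ZZ)\cong H_1(X\setminus\Sigma;\ZZ). \]
The intersection form $\langle\,,\rangle$ on $V$ has a radical $R$, and
$V/R=H^1(X;\ZZ)$. The {\em period vector} is
$z=(x,y)=(\mathrm{Re}\,\omega,\mathrm{Im}\,\omega)$, and the area is
$\langle x,y\rangle$. Origamis are the surfaces with $z\in V^2$. For
$\gamma,\gamma'\in H_1(X,\Sigma;\ZZ)$ we write $z(\gamma)=(x(\gamma),y(\gamma))$
and $\det(\gamma,\gamma')=\det(z(\gamma),z(\gamma'))$. A pair $z$ with
coefficients in a field or in $\ZZ/p^k\ZZ$ is {\em full} if the images of $x$
and $y$ in $V/R$ are linearly independent over the residue field. The period
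vector of a full origami is full modulo every prime.

There is a quadratic form $q\colon V\to\FF_2$ with
$q(\alpha+\beta)=q(\alpha)+q(\beta)+\langle\alpha,\beta\rangle$, whose value on a
simple closed curve is its winding number plus one \cite{J,KZ}. It vanishes on
$R$ if and only if all zeros have even order, and then its Arf invariant on
$V/R$ is the spin parity. On an origami, $\pm y$ is the sum of the horizontal
core curves, weighted by the heights. Hence (\ref{eq-sign}) gives
\begin{equation}\label{eq-q}
\eps(1,0)=(-1)^{n+q(y)},\qquad \eps(0,1)=(-1)^{n+q(x)}.
\end{equation}

Let $\bG\cong\Sp_{2g}\ltimes\mathrm{Hom}(V/R,R)$ be the group of automorphisms
of $V$ that preserve $\langle\,,\rangle$ and fix $R$ pointwise. It is a connected
algebraic group, and $\bG(\ZZ)$ surjects onto every $\bG(\ZZ/N\ZZ)$. Let
$G\subseteq\bG(\ZZ)$ be the monodromy group of $\cH$ with labelled zeros.

\begin{theoremA}
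The image of $G$ in $\Sp(V/R)$ has finite index \cite{AMY,GR}. If $\cH$ is
non-hyperelliptic, then $G$ is the stabiliser of $q$ in $\bG(\ZZ)$
\cite[Theorem 6.1]{ACMSS}.
\end{theoremA}

The second statement was first proved for $g\ge5$ by Calderon and Salter
\cite{CS}. In these references $G$ is described as the kernel of the crossed
homomorphism that measures the change of winding numbers modulo $2$. On $V$ this
kernel is the stabiliser of $q$.

\begin{lemma}\label{lem-trans}
Over a field, $\bG$ acts transitively on the full pairs with given
$\langle x,y\rangle$. If $\cH$ is non-hyperelliptic, then $G$ acts transitively
on the full pairs modulo $p^k$ with given $\langle x,y\rangle$ and, if $p=2$,
with given $q(x)$ and $q(y)$.
\end{lemma}

\begin{proof}
Over a field, Witt's theorem matches the images of two pairs in $V/R$, and an
element of $\mathrm{Hom}(V/R,R)$ then matches the pairs. Since $G$ contains the
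kernel of $\bG(\ZZ)\to\bG(\FF_2)$, it surjects onto $\bG(\ZZ/p^k\ZZ)$ for odd
$p$. This settles $k=1$ for odd $p$.

Let $p^k=2$. If $q|_R=0$, we argue in the same way with Witt's theorem for the
quadratic form $q$ on $V/R$. If $q|_R\neq0$, then every element of $\Sp(V/R)$
lifts to $G$, so we can match the images in $V/R$. The pairs then differ by
elements of $\ker q|_R$, and $\mathrm{Hom}(V/R,\ker q|_R)$ lies in $G$.

Finally, let $z'=z+p^j(\xi,\zeta)$ with $1\le j<k$. Equality of the areas gives
$\langle\xi,y\rangle+\langle x,\zeta\rangle\equiv0$ modulo $p$. As $z$ is full,
there is an $L$ in the Lie algebra of $\bG$ over $\FF_p$ with $Lx=\xi$ and
$Ly=\zeta$. The element $1+p^jL$ of $\bG(\ZZ/p^{j+1}\ZZ)$ lifts to $G$ and maps
$z$ to $z'$ modulo $p^{j+1}$. We conclude by induction.
\end{proof}

\subsection{Invariant sets and the geometric sieve}
We use two further results.

\begin{theoremB}[Eskin, Mirzakhani, Mohammadi {\cite[Proposition 2.16]{EMM}}]
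Every closed $\GL$-invariant subset of $\cH$ other than $\cH$ is an exceptional
set.
\end{theoremB}

\begin{theoremC}[Ekedahl \cite{Ek}, see also {\cite[Theorem 3.3]{Bh}}]
Let $P_1,P_2\in\ZZ[z_1,\dots,z_k]$ be coprime over $\QQ$, and let
$\mathcal B\subset\RR^k$ be a compact box. Consider the proportion of the integer
points $z\in r\mathcal B$ for which $P_1(z)$ and $P_2(z)$ have a common prime
factor greater than $M$. Its upper limit for $r\to\infty$ tends to $0$ as
$M\to\infty$.
\end{theoremC}

For fixed $p$, the density of the points with $p^j\mid P_1(z)$ tends to $0$ as
$j\to\infty$. Hence Theorem~C also holds for the condition
$\gcd(P_1(z),P_2(z))>M$.

\section{Chains of tori}\label{sec-chains}

The surfaces of this section are special cases of the configurations described
in \cite{EMZ}. Fix a non-zero vector $v\in\RR^2$. We use three types of
{\em pieces}, each bounded by a lower and an upper copy of the segment $v$:
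\begin{itemize}
\item[(C)] a parallelogram spanned by $v$ and $t$, with the two sides $t$
identified;
\item[(S)] a torus $\RR^2/(\ZZ a+\ZZ b)$, slit along an embedded segment $v$;
\item[(P)] a parallelogram spanned by $v$ and $t$, whose sides $t$ are glued to
the two banks of an embedded slit $t$ in a torus $\RR^2/(\ZZ a+\ZZ b)$.
\end{itemize}
We take $\det(a,b)>0$ and $\det(v,t)>0$, and we call the pieces of types S and P
{\em tori}.

\begin{definition}
A {\em chain} is a translation surface obtained from a cyclic sequence of pieces
by gluing the upper segment of each piece to the lower segment of the next one,
such that all end points of these segments are zeros.
\end{definition}

A chain of $g$ pieces of type S lies in $\cH(g-1,g-1)$. Any other chain of genus
$g$ has $g-1$ tori. It has one zero for each gap between cyclically consecutive
pieces of type C or P. The order of this zero is twice the number of pieces S in
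the gap, plus the number of pieces P at the two ends of the gap.

The classes $v$, $a_i$, $b_i$ and $t_j$ form a basis of $H_1(X,\Sigma;\ZZ)$, and
\begin{equation}\label{eq-area}
\langle x,y\rangle=\sum_i\det(a_i,b_i)+\sum_j\det(v,t_j).
\end{equation}
The area $A_i$ of the $i$-th torus is $\det(a_i,b_i)$ for type S and
$\det(a_i,b_i)+\det(v,t)$ for type P. We regard it as a polynomial in $z$. The
saddle connections that separate the pieces are homologous, so a chain remains
a chain under small deformations in its stratum.

\begin{lemma}\label{lem-exist}
Every component in Theorem~\ref{thm-most} contains a chain that has a piece of
type C or at least three tori. Every component in Theorem~\ref{thm-all} contains
such a chain without pieces of type P.
\end{lemma}

\begin{proof}
We use the classification of components in \cite{KZ} and the following chains.
\begin{itemize}
\item[a)] For odd spin parity, take $\mathrm{C\,S}^{\kappa/2}$ for each zero of
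order $\kappa$.
\item[b)] For $\cH^{\rm nonhyp}(g-1,g-1)$ with $g$ even, take $\mathrm S^g$.
\item[c)] For the other strata with zeros of odd order, take
$\mathrm{C\,S}^{(\kappa-1)/2}\,\mathrm{P\,S}^{(\kappa'-1)/2}$ for each pair of
odd orders $\kappa,\kappa'$, and $\mathrm{C\,S}^{\kappa/2}$ for each even order.
\item[d)] For even spin parity and odd $g$, take $\mathrm{P\,S}^{(\kappa-2)/2}$
for each zero. Here $g\geq5$, since the even components in genus $3$ are
hyperelliptic.
\end{itemize}
We compute the parity in a) and d). As $q(a_i)=q(b_i)=1$, each torus contributes
$1$ to the Arf invariant. The orthogonal complement of the tori is spanned by $v$
and a curve $\delta$ that runs once around the chain. In a) we have $q(v)=1$.
The curve $\delta$ makes one full turn around an end of the slit in each piece S,
so $q(\delta)=g$ and the parity is $(g-1)+g\equiv1$. In d) a curve parallel to
$v$ in a piece P makes one full turn around an end of the slit. So $q(v)=0$ and
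the parity is $g-1\equiv0$.

It remains to exclude the hyperelliptic components. For $g=3$ this follows from
the parity. For $g\geq4$, choose $v$ so short that the boundaries of the pieces
are the shortest saddle connections. A hyperelliptic involution would permute
the pieces and reverse their cyclic order. It acts by $-1$ on homology, so it
would preserve each torus. But a reflection of a cycle fixes at most two
vertices, and there are at least three tori.
\end{proof}

Suppose now that a chain is an origami. Write $z(v)=cu$ with $u$ primitive and
$c\geq1$, and put $\hgt(\gamma)=\det(u,z(\gamma))$. For a torus of area $A$ put
\[ h=\gcd(\hgt(a),\hgt(b)),\qquad w_0=\det(a,b)/h. \]
Note that $ch=\gcd(\det(v,a),\det(v,b))$.

\begin{lemma}\label{lem-cyl}
The cylinders in direction $u$ are the following.
\begin{itemize}
\item A piece C is a cylinder of width $c$ and height $\hgt(t)$.
\item A piece S is a cylinder of width $w_0=A/h$ and height $h$.
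\item For a piece P let $0\le r<h$ be the residue of $\hgt(t)$ modulo $h$. The
piece consists of a cylinder of height $h-r$ and width $(A-rc)/h$ and, if $r>0$,
a cylinder of height $r$ and width $(A+(h-r)c)/h$. Both widths are congruent to
$w_0$ modulo $c$.
\end{itemize}
\end{lemma}

\begin{proof}
The leaves in direction $u$ of the closed torus have length $w_0$ and are
parametrised by $\RR/h\ZZ$. In a piece S the slit lies on one leaf. In a piece P
write $\hgt(t)=kh+r$. The leaves in an interval of length $r$ cross the slit
$k+1$ times, and the others cross it $k$ times. Each crossing adds $c$ to the
length. So the widths are $w_0+(k+1)c$ and $w_0+kc$, and
$A=hw_0+c(kh+r)$ gives the formulas.
\end{proof}

\section{Finding chains on an origami}\label{sec-find}

Fix a chain $X_*\in\cH$, and let $V$ be its relative cohomology. A {\em marking}
of $X\in\cH$ is an identification of $H^1(X,\Sigma;\ZZ)$ with $V$ obtained by
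transport along a path to $X_*$, with labelled zeros. The group $G$ acts simply
transitively on the markings. Replacing a marking $\mu$ by $\phi\mu$ replaces
the period vector $z$ by $\phi z$.

We call a marking {\em adapted} if $X$ is a chain with the same sequence of
pieces as $X_*$ and the marking matches the two bases $v,a_i,b_i,t_j$. In this
section we use only that this property of marked surfaces is open, is
$\GL$-invariant and holds for $X_*$.

Let $(X_0,\mu_0)$ be a marked surface whose $\GL$-orbit is dense in $\cH$.
Almost every surface has a dense orbit. Put
\[ \Phi=\{\phi\in G \mid \phi\mu_0 \mbox{ is adapted}\}. \]

\begin{lemma}\label{lem-dense}
For every $N$, the sets $\Phi$ and $G$ have the same image in $\bG(\ZZ/N\ZZ)$.
\end{lemma}

\begin{proof}
Surfaces with labelled zeros and a marking modulo $N$ form a connected finite
Galois cover $\cH_N$ of $\cH$. Let $Z$ be the orbit closure of $(X_0,\mu_0)$ in
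$\cH_N$. Its finitely many translates under the deck group cover $\cH_N$, so its
interior $Z^\circ$ is not empty.

If two translates of $Z^\circ$ meet, their intersection is open and invariant.
It then contains the dense orbits of both, and the translates are equal. The
complement of the union of the translates is the preimage of a proper closed
invariant subset of $\cH$. By Theorem~B it has real codimension at least $2$, so
the union is connected. Hence there is only one translate, and $Z=\cH_N$.

Given $\phi\in G$, consider the points $(X,\mu)$ of $\cH_N$ for which $\phi\mu$
is congruent to an adapted marking. They form a non-empty open invariant set.
It meets the dense orbit and therefore contains $(X_0,\mu_0)$.
\end{proof}

\begin{proposition}\label{prop-find}
Let $\Phi_0\subset\Phi$ be finite. There is an exceptional set $E$ such that
every origami $O\notin E$ has a marking $\mu$ for which all markings $\phi\mu$
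with $\phi\in\Phi_0$ are adapted.
\end{proposition}

\begin{proof}
The property holds on a small neighbourhood of $X_0$. Let $W$ be any non-empty
open subset of this neighbourhood, and put $E=\cH\setminus\GL\cdot W$. By
Theorem~B this is an exceptional set. If $O\notin E$, then $M\cdot O\in W$ for
some $M\in\GL$, and we pull back the marking of $M\cdot O$.
\end{proof}

Thus $O$ is a chain in several ways, with period vectors $\phi z$ for
$\phi\in\Phi_0$. The set $\Phi_0$ does not depend on $O$.

\section{The level index}\label{sec-index}

In this section $\cH$ is as in Theorem~\ref{thm-most} and $X_*$ is a chain from
Lemma~\ref{lem-exist}. We begin with a single prime.

\begin{proposition}\label{prop-prime}
For every prime $p$ there is an exceptional set outside of which all full
origamis are saturated at $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-dense} we can choose a finite set $\Phi_0\subset\Phi$ that
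represents all elements of $G$ modulo $p^3$. Let $O$ be a full origami outside
the set $E$ of Proposition~\ref{prop-find}. By Lemma~\ref{lem-trans}, we may
prescribe the periods of a chain on $O$ modulo $p^3$ as we like. The only
conditions are that they are full, that they give the area $n$ in
(\ref{eq-area}), and, for $p=2$, that they give the correct values $q(x)$ and
$q(y)$.

We claim that for every direction $u_0$ there is a direction $u$ that spans the
same line modulo $p$ and is $p$-good, except that for $p=2$ and $\eps(u_0)=-1$
it is only nearly $2$-good. The proposition then follows from
Lemma~\ref{lem-crit}, because for non-trivial $\eps$ the group $\Gamma_\eps$ is
the stabiliser of the non-zero vector $u_0$ modulo $2$ with $\eps(u_0)=1$. Since
$E$ is $\SL(\ZZ)$-invariant, we may assume $u_0=(1,0)$. We use
Lemma~\ref{lem-cyl} throughout.\\

{\bf First Case:} $p$ is odd.\\
Prescribe $v=(p,0)$, $t_j=0$, $a_i=(1,0)$ and $b_i=(0,\beta_i)$, where the
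$\beta_i$ are units with sum $n$. This is possible since there are at least two
tori. Then $p$ divides $c$ exactly once. In each torus $w_0$ is prime to $p$,
and hence so are the widths. The pieces C have heights divisible by $p$. So $u$
is $p$-good.\\

For $p=2$ we will have $u\equiv(1,0)$ modulo $2$. We use the following models
for the periods of a torus modulo $8$, where $\beta$ is odd. The last column is
explained in the third case.
\[
\begin{array}{c|c|c|c|c|c}
 & a & b & h & w_0 & (q(x),q(y),n)\\ \hline
\mathrm{I}  &(1,0)&(0,\beta)&\mbox{odd}&\mbox{odd}&(1,1,1)\\
\mathrm{II} &(1,0)&(0,2)&2 \bmod 4&\mbox{odd}&(1,0,0)\\
\mathrm{III}&(2,0)&(0,2)&2 \bmod 4&2 \bmod 4&(0,0,0)\\
\mathrm{IV} &(2,0)&(0,1)&\mbox{odd}&2 \bmod 4&(0,1,0)\\
\mathrm{V}  &(1,1)&(0,2)&\mbox{odd}&2 \bmod 4&(1,1,0)
\end{array}
\]

{\bf Second Case:} $p=2$ and the chain has a piece $C_1$ of type C.\\
Prescribe $v=(2,0)$. Give the first torus model I or II, so that the area has
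the parity of $n$, and give the other tori model I. Put $t_j=0$, except for the
class $t_1$ that crosses $C_1$.

The core curve $\gamma\in V$ of $C_1$ takes the value $\pm1$ on $t_1$ and
vanishes on the other basis elements. We have $q(\gamma)=1$, and
$\langle\gamma,x\rangle=\pm x(v)$ and $\langle\gamma,y\rangle=\pm y(v)$ are even.
So adding $\gamma$ to $x$ or to $y$ changes its $q$-value, and some
$t_1\in\{0,1\}^2$ gives the correct values $q(x)$ and $q(y)$. Finally choose
$\beta$ in the second torus to get the area $n$ modulo $8$.

Now $c\equiv2$ modulo $4$. All widths in the tori are odd, and all pieces C other
than $C_1$ have even height. If $C_1$ has even height too, then $u$ is $2$-good.
Otherwise $u$ is nearly $2$-good, and $\eps(u)=-1$ by (\ref{eq-sign}).\\

{\bf Third Case:} $p=2$ and the chain has no piece of type C.\\
There are at least three tori. Prescribe $v=(4,0)$ and $t_j=0$. Modulo $2$, the
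classes $x$ and $y$ are then sums of curves in the individual tori that avoid
the slits. All three non-zero classes of a torus have $q=1$. So
$(q(x),q(y),n)$ is, modulo $2$, the sum of the contributions in the last column.

Give the first torus model I or III, so that the area has the parity of $n$.
Give the second one a model among II--V, so that $q(x)$ and $q(y)$ are correct.
Give the others model I, and choose $\beta$ in the third torus to get the area
$n$ modulo $8$.

As $4\mid c$, the widths in each torus are congruent to $w_0$ modulo $4$. They
are odd in models I and II. In model III they are $2$ modulo $4$, and the heights
are even because $h$ and $\hgt(t)$ are. So $u$ is $2$-good unless the second
torus has model IV or V. In that case its widths are $2$ modulo $4$ and its
heights have odd sum. Then $u$ is nearly $2$-good, and $\eps(u)=-1$ by
(\ref{eq-sign}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-most} i)]
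Take the union of the exceptional sets of Proposition~\ref{prop-prime} for the
primes dividing $m$.
\end{proof}

To treat infinitely many primes together we use the polynomial
\[ F(z,z')=\det\big(z(v),z'(v)\big)\cdot\prod_iA_i(z)A_i(z'). \]

\begin{lemma}\label{lem-F}
Let $z$ be a full pair over a field $k$ of characteristic different from $2$.
Then $F(\phi z,\phi'z)\neq0$ for some $\phi,\phi'\in\bG(k)$.
\end{lemma}

\begin{proof}
Write $\langle x,y\rangle=\sum_i\beta_i$ with all $\beta_i\neq0$. By
Lemma~\ref{lem-trans} we can move $z$ to the pair with $a_i=(1,0)$,
$b_i=(0,\beta_i)$, $t_j=0$ and $v=(1,0)$. We can also move it to the same pair
with $v=(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Choose $X_*$ without pieces of type P. The polynomials $F(\phi z,\phi'z)$ with
$\phi,\phi'\in\Phi$ generate an ideal in the ring of integer polynomials in $z$.
By Hilbert's basis theorem this ideal is generated by those with $\phi,\phi'$ in
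a finite set $\Phi_0$. Let $O$ be a full origami outside the exceptional set that
Proposition~\ref{prop-find} gives for $\Phi_0$, and let $z$ be its period vector
in the marking given there.

Let $p$ be any odd prime. By Theorem~A and Lemma~\ref{lem-dense}, $\Phi$ surjects
onto $\bG(\FF_p)$. So by Lemma~\ref{lem-F} some element of the ideal does not
vanish at $z$ modulo $p$. Hence there are $\phi,\phi'\in\Phi_0$ with
$p\nmid F(\phi z,\phi'z)$. The two corresponding chains on $O$ have directions
that are independent modulo $p$. For both, $c$ and all $A_i$ are prime to $p$.
By Lemma~\ref{lem-cyl} every width equals $c$ or divides some $A_i$, so both
directions are $p$-good. By Lemma~\ref{lem-crit}, $O$ is saturated at $p$.

It remains to add the exceptional set of Proposition~\ref{prop-prime} for $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-most} ii)]
The number of origamis with at most $N$ squares is asymptotic to
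$N^{\operatorname{rk}V}$ times the finite volume of the set
$\{\mbox{area}\le1\}\subset\cH$ in period coordinates \cite{EO}. Up to an
arbitrarily small volume, this set is a finite union of small boxes
$\mathcal B$ with disjoint interiors, each as close as we like to a surface $X_0$
with dense orbit. It therefore suffices to count the integer points in
$\sqrt N\mathcal B$. The pairs that are not full form a subvariety of codimension
$2g-1$. By Theorem~C the full origamis thus have positive density, and they are
equidistributed among the full pairs modulo $2$.\\

{\bf First Step:} We choose four chains.\\
The set $\Phi$ belonging to $X_0$ is dense in $\bG(\ZZ_3)$, hence Zariski dense
in $\bG$. By Lemma~\ref{lem-F} there are $\phi_1,\phi_2\in\Phi$ such that
$F(\phi_1z,\phi_2z)$ is not the zero polynomial. Choose a full complex point on
each irreducible component of its zero set. By Lemma~\ref{lem-F} and the
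irreducibility of $\bG$, there are $\phi_3,\phi_4\in\Phi$ such that
$F(\phi_3z,\phi_4z)$ vanishes at none of these points. The two polynomials are
then coprime. We take $\mathcal B$ so close to $X_0$ that the four chains persist
on it.

For $B\geq1$ let $F_B$ be obtained from $F$ by replacing each $A_i$ by
$\prod_{|k|\le B}(A_i+k)$. The homogeneous part of top degree of $F_B$ has the
same factors as $F$. Hence $F_B(\phi_1z,\phi_2z)$ and $F_B(\phi_3z,\phi_4z)$ are
coprime as well.\\

{\bf Second Step:} We sieve.\\
Let $\eta>0$. The polynomials $\det(v,a_i)$ and $\det(v,b_i)$ are coprime. By
Theorem~C there is a $B$ such that, outside a set of upper density $\eta$, we
have $ch\le B$ for all tori of the four chains. By Lemma~\ref{lem-cyl} every
width in a torus then divides some $A_i+k$ with $|k|\le B$.

Again by Theorem~C there is an $M$ such that, outside a further set of upper
density $\eta$, no prime $p>M$ divides both $F_B(\phi_1z,\phi_2z)$ and
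$F_B(\phi_3z,\phi_4z)$. For each $p>M$, one of the two pairs of chains then gives
two $p$-good directions that are independent modulo $p$.

For the primes $p\le M$ we use Proposition~\ref{prop-prime}. Its exceptional
sets are closed and of measure zero, so their integer points have density zero.
As $\eta$ is arbitrary, $\Gamma(O)^c=\Gamma_\eps$ for almost all full origamis.\\

{\bf Third Step:} We count the origamis with trivial $\eps$.\\
By (\ref{eq-q}), $\eps$ is trivial if and only if $q(x)=q(y)=q(x+y)$. If there is
a zero of odd order, then $q(\rho)=1$ for some $\rho\in R$. Adding $\rho$ to $x$
or to $y$ shows that the proportion is $\frac14$.

Otherwise we count in $\FF_2^{2g}$, where $\sum_x(-1)^{q(x)}=\tau2^g$. The number
of all pairs with $q(x)=q(y)=q(x+y)$ is $\frac14(16^g+3\cdot4^g)$. Of these,
$1+3(2^{2g-1}+\tau2^{g-1}-1)$ are linearly dependent. Dividing the difference by
the number $(4^g-1)(4^g-2)$ of independent pairs gives the formula.
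\end{proof}

\begin{remark}\label{rem-gap}
The widths in a piece P depend on the residue $r$ modulo $h$, which is not a
polynomial in the periods. The sieve bounds $h$ for most origamis, but we cannot
bound it for all of them. This is the only reason why Theorem~\ref{thm-all} is
not proved for all components in Theorem~\ref{thm-most}. In the remaining
components we have no chains at our disposal in general, and we prove only
Theorem~\ref{thm-def}.
\end{remark}

\section{The deficiency}\label{sec-deficiency}

For Theorem~\ref{thm-def} a single piece of type S is enough. We say that a
surface {\em contains a slit torus} if two of its saddle connections bound such
a piece. The rest of the surface is arbitrary. This is an open and
$\GL$-invariant condition.

\begin{lemma}\label{lem-slit}
Every component of genus $g\ge2$ has a surface that contains a slit torus.
\end{lemma}

\begin{proof}
We can cut a surface along a segment $\sigma$ without zeros in its interior and
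insert a slit torus. This raises the genus by one. It raises the order at each
end point of $\sigma$ by one, or by two if the end points coincide.

For the hyperelliptic components, start with a torus and a segment that is
reversed by the involution. Take it closed, and based at a fixed point, for
$\cH(2g-2)$, and not closed for $\cH(g-1,g-1)$. The hyperelliptic involution
extends over the inserted torus. This torus contains an invariant saddle
connection between the ends of its slit, along which we repeat the construction.

For the principal stratum, insert a torus along a short segment of a surface in
the principal stratum of genus $g-1$. All other chains of the forms a), b) and c)
in Lemma~\ref{lem-exist} have a piece S.

There remain the even spin components with $g\ge4$. Suppose that $\sigma$ is
closed and that all orders are even. The insertion changes the winding number of
a curve by $\pm1$ for each crossing with $\sigma$, and the new torus contributes
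$1$ to the Arf invariant. So the parity changes by $q(\sigma)+1$.

For $\cH^{\rm even}(2,\dots,2)$, let $\sigma$ be a closed regular geodesic on an
even surface of genus $g-1$ whose zeros all have order $2$. Here $q(\sigma)=1$.
If some order $\kappa$ is at least $4$, take the chain a) of genus $g-1$ with
$\kappa$ replaced by $\kappa-2$. Let $\sigma$ be a saddle connection of class
$v+a$ in a piece S at this zero. Then $q(\sigma)=0$, so the result is even. It is
not hyperelliptic, by the argument in Lemma~\ref{lem-exist}: the reflection would
have to fix $g-2$ pieces of positive genus. This is impossible for $g\geq 5$, and
also for $g=4$, where the cycle has length three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-def}]
Let $X_*$ contain a slit torus with classes $v,a,b$. We apply
Section~\ref{sec-find}, now calling a marking adapted if it matches a slit torus
on $X$ with this one. By Theorem~A and Lemma~\ref{lem-dense}, the image of $\Phi$
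in $\Sp(V/R)$ is Zariski dense.

Put $\Omega=x\wedge y\in\Lambda^2V$ and $m=g(2g-1)$. Every
$\det(\gamma,\gamma')$ is a linear form in $\Omega$. Let $K$ be a large integer.
Constants $C$ may depend on $K$, but not on the origami.\\

{\bf First Step:} We choose $K$ slit tori whose areas have few common factors.\\
The translates of $\det(a,b)$ under $\Sp(V/R)$ span the $m$-dimensional space of
linear forms on $\Lambda^2(V/R)\otimes\QQ$. By Zariski density we can choose
$\phi_1,\dots,\phi_K\in\Phi$, one after the other, such that any $m$ of the forms
$A_j=\det(a,b)\circ\phi_j$ are linearly independent. For a full origami the image
of $\Omega$ in $\Lambda^2(V/R)$ is primitive. So a common divisor of $m$ of the
integers $A_j$ divides a constant. Comparing valuations at each prime gives
\begin{equation}\label{eq-gcd}
\prod_{j=1}^K\gcd(A_j,Q)\le CQ^m\qquad\mbox{for all integers }Q\ge1.
\end{equation}

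{\bf Second Step:} We bound the heights by an auxiliary polynomial.\\
Let $\mathcal R$ be the homogeneous coordinate ring of the Grassmannian of planes
in $V\otimes\QQ$, and let $\delta$ be the dimension of this Grassmannian. The
part of $\mathcal R$ of degree $\nu$ has dimension of order $\nu^\delta$. The
forms $\det(v,a)$ and $\det(v,b)$ cut out a subvariety of codimension $2$. So
the ideal they generate has codimension $O(\nu^{\delta-2})$ in degree $\nu$, and
its translates under the $\phi_j$ have the same codimension. Hence these $K$
ideals contain a common element $\Psi\neq0$ of degree $\nu\le C_0\sqrt K$, where
$C_0$ does not depend on $K$. After clearing denominators, $\Psi$ lies in them
over $\ZZ$.

In the proof of Proposition~\ref{prop-find}, choose $W$ relatively compact and
such that $\Psi(\Omega)\ne0$ on $W$. The quotient of $\Omega$ by the area is
$\GL$-invariant. So a full origami $O\notin E$ with $n$ squares contains $K$ slit
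tori of areas $A_j\geq n/C$, and $0<|\Psi(\Omega)|\le Cn^\nu$. The $j$-th torus
is a cylinder of some height $h_j$ and of width $A_j/h_j$, in a direction $u_j$.
The height $h_j$ divides $A_j$. It also divides the values of
$\det(v,a)\circ\phi_j$ and $\det(v,b)\circ\phi_j$, and hence $\Psi(\Omega)$. By
(\ref{eq-gcd}),
\begin{equation}\label{eq-h}
\prod_{j=1}^Kh_j\le Cn^{m\nu}.
\end{equation}

{\bf Third Step:} We compare cusp widths.\\
Let $\ell_j$ be the least positive integer with $T_{u_j}^{\ell_j}\in\pm\Gamma(O)$.
Consider an affine map with derivative $T_{u_j}^{2\ell_j}$. It permutes the
separatrices in direction $u_j$, whose number depends only on $g$. So a fixed
power of it fixes all saddle connections in this direction, and it acts on each
cylinder as a power of the Dehn twist. Since our cylinder has modulus
$h_j^2/A_j$, it follows that $A_j$ divides $Ch_j^2\ell_j$ for a fixed integer $C$.

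Let $L$ be the least common multiple of the cusp widths of $\pm\Gamma(O)^c$. The
level of a congruence subgroup of $\mathrm{PSL}_2(\ZZ)$ is at most its index
\cite{St}. Thus $L$ is at most the size of the $\SL(\ZZ)$-orbit of $O$, and so
$L\le Cn^D$ with $D=\operatorname{rk}V$.

Let $f$ be the deficiency. The group $\pm\Gamma(O)$ has index at most $f$ in
$\pm\Gamma(O)^c$. So $\ell_j$ divides $\rho_jL$ for some $1\le\rho_j\le f$, and
\[ A_j\le C\,h_j^2\,f\,\gcd(A_j,L). \]
We multiply over $j$ and use (\ref{eq-gcd}) and (\ref{eq-h}). This gives
\[ n^K\le C\,n^{2m\nu+mD}f^K. \]
Choose $K$ so large that $2mC_0\sqrt K+mD<\eta K$. Then $f\geq n^{1-\eta}$ for
all large $n$. The remaining origamis lie on finitely many closed orbits, which
we add to $E$.
\end{proof}

\end{document}
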